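\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{exa}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\op}{\oplus}
\newcommand{\ox}{\otimes}
\newcommand{\hook}{\mathbin{\lrcorner}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\W}{\mathcal{W}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\tor}{\mathfrak{t}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\psu}{\mathfrak{psu}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\SU}{\mathrm{SU}}
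\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Scal}{\mathrm{Scal}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{PSU(3)-manifolds with parallel characteristic torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C25; Secondary 53C29, 53C30}
\keywords{$\PSU(3)$-structures, parallel torsion, homogeneous spaces}

\begin{abstract}
We give a short proof of Puhle's classification of $\PSU(3)$-manifolds whose
characteristic connection has parallel torsion and holonomy of dimension at
least two. The polynomial systems for torsion and curvature are replaced by the
fact that eigenvalues of a derivation add under brackets. The original statement
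omits one homogeneous space. We construct this space and prove the
classification with it included.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\noindent
The structure constants of $\su(3)$ form a $3$-form $\rho$ on $\R^8$ whose
$\GL(8,\R)$-orbit is open. Oriented Riemannian manifolds $(M^8,g,\rho)$ modelled
on this form are called $\PSU(3)$-manifolds. Hitchin \cite{Hit} and Witt
\cite{Wit} treated the case of closed and coclosed $\rho$, and Nurowski
\cite{Nur} that of a compatible connection with skew torsion. Puhle \cite{Puh}
split the intrinsic torsion into six components $\W_1,\ldots,\W_6$. To every
structure of type $\W_1\op\ldots\op\W_5$ he attached a \emph{characteristic
connection} $\nabla^c$, built from a $3$-form $T$ and a $4$-form $F$.

The main result of \cite{Puh} classifies the structures for which the torsion
$\T$ of $\nabla^c$ is parallel and the holonomy algebra $\h$ has dimension at
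least two. We prove it in the following form. To \emph{rescale} a structure means
to replace $(g,\rho)$ by $(t^2g,t^3\rho)$ with $t\in\R\setminus\{0\}$.

\begin{thm}\label{main}
Let $(M^8,g,\rho)$ be connected and of type $\W_1\op\ldots\op\W_5$, with
$\T\neq0$, $\nabla^c\T=0$ and $\dim\h>1$. Then exactly one of three cases occurs.
\begin{itemize}
\item[i)] $\h$ is $\uu(2)$, $\su(2)$ or $\tor^2$, and the type is
$\W_1\op\W_2\op\W_3$. If $\h=\tor^2$, replace $M$ by the covering, of degree at
most six, on which the holonomy group becomes connected. Then $\nabla^c$
preserves a $\Spin(7)$-structure. If $M$ is regular, it is a principal circle
bundle whose projection is a Riemannian submersion onto a cocalibrated
$\G_2$-manifold, of the kind described in theorem \ref{fib}.
\item[ii)] $\h=\so(3)$ and, after rescaling, $M$ is locally isomorphic to one of
\[
M_+=(\SU(3)\times\SO(3))/\SO(3),\qquad M_-=(\SL(3,\R)\ltimes\R^3)/\SO(3).
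\]
The first has type $\W_3$ and $\Scal^g>0$, the second type $\W_5$ and
$\Scal^g<0$.
\item[iii)] $\h=\su(2)$, the type is $\W_4\op\W_5$ and, after rescaling, $M$ is
locally isomorphic to
\[
M_0=\big((\R_{>0}\times\SL(2,\C))\ltimes\C^2\big)/\SU(2).
\]
\end{itemize}
All three models occur. The isomorphisms are global if $M$ is complete and simply
connected.
\end{thm}

This differs from the statement in \cite{Puh}, by which we always mean the arXiv
version, in two respects. First, case iii) is absent there, so that statement is
false as printed. The proof of \cite[Theorem 6.2]{Puh} does find the torsion of
$M_0$. It discards this solution because the Riemannian holonomy algebra is
conjugate to $\psu(3)$ under $\SO(8)$, and infers $\nabla^g\rho=0$. But a
conjugate of $\psu(3)$ need not annihilate $\rho$, and example \ref{exM0}
realizes the solution. Second, \cite{Puh} tacitly takes the holonomy group to be
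connected. This matters only for $\h=\tor^2$, where example \ref{excover} shows
that the covering is needed. Apart from these two necessary amendments, theorem
\ref{main} contains the whole classification. The converse constructions in
\cite{Puh} are not discussed here.

The original proof treats the Bianchi identity as a polynomial system in $T$, $F$
and the curvature. It reports the solutions for each of four holonomy algebras,
and then computes differentials and Ricci tensors family by family. We do not
solve these systems. Torsion and curvature define a Lie algebra $\g$, and a
parallel vector gives a derivation of $\g$ whose eigenvalues have real parts
linear in $F$. If $F\neq0$, this forces so many brackets to vanish that $\h$
cannot be generated, except on $M_0$. For $\h=\so(3)$ a single instance of the
Jacobi identity suffices. One argument then gives all the fibrations.

Several tools are borrowed. The algebra $\g$ is Nomizu's \cite{Nom}, and Puhle
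uses it to realize the two solutions in ii). The proof that the curvature is
parallel is that of Cleyton and Swann \cite{CS}. The $\G_2$- and
$\Spin(7)$-forms and the circle quotient are Puhle's. For quotients by parallel
vector fields in general see \cite{CMS} and \cite[Section 3]{MS}, and for
$\G_2$-connections with skew torsion see \cite{FI}. From \cite{Puh} we take the
definitions, but none of the lemmas.

Section \ref{alg} lists the invariant pairs $(T,F)$. Section \ref{conn}
introduces $\g$ and the models. Section \ref{hol} goes through the holonomy
algebras and proves theorem \ref{main}.

\section{The group $\PSU(3)$ and its subgroups}\label{alg}\noindent
Let $V=\R^8$ have the oriented orthonormal basis $e_1,\ldots,e_8$. We identify
vectors with $1$-forms, and a $2$-form $\omega$ with the endomorphism
$X\mapsto X\hook\omega$. We write $e_{ij}=e_i\wedge e_j$ and so on, and
$(X\wedge Y)\hook F=F(X,Y,\ldots)$. Put
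\begin{gather*}
\eta_1=e_{12},\quad\eta_2=e_{34},\quad\eta_3=e_{56},\qquad
\alpha_1=e_7+\sqrt3\,e_8,\quad\alpha_2=e_7-\sqrt3\,e_8,\quad\alpha_3=-2e_7,\\
\psi=i(e_1+ie_2)\wedge(e_3+ie_4)\wedge(e_5+ie_6),\qquad
\Sigma=\re\psi=e_{246}-e_{235}-e_{145}-e_{136}.
\end{gather*}
The fundamental form is
\[
\rho=\Sigma+\textstyle\sum_j\alpha_j\wedge\eta_j .
\]
It equals $\ip{[X,Y],Z}$ on $V=\su(3)$ with $\ip{X,Y}=-\frac12\tr XY$, if the
basis is taken to be $-i$ times the Gell-Mann matrices
$\lambda_4,\lambda_5,\lambda_7,\lambda_6,-\lambda_2,-\lambda_1,\lambda_3,
\lambda_8$. Its stabilizer in $\SO(8)$ is $\PSU(3)$, and $\psu(3)$ consists of
the forms $\omega_X=X\hook\rho=\ad X$. We abbreviate $\omega_i=\omega_{e_i}$.

The antiderivation $\sigma\gamma=\sum_i\omega_i\wedge(e_i\hook\gamma)$ is, up to
sign, the Lie algebra differential of $\su(3)$. Thus $\sigma^2=0$ and
$\sigma\rho=0$. Call a form \emph{basic} for a subalgebra of $V$ if it is
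invariant under the subalgebra and killed by contraction with it. By Cartan's
formula, $\sigma$ preserves basic forms.

The $3$-forms decompose as
$\R\rho\op\Lambda^3_8\op\Lambda^3_{20}\op\Lambda^3_{27}$, where
$\Lambda^3_{20}\subset\sigma\Lambda^2$ and $\Lambda^3_{27}$ is defined by
$T\wedge\rho=0$ and $T\perp\rho$ (see \cite{Wit}). We need this only to name the
types. Put
\[
\F=*\sigma\Lambda^3=*\sigma\Lambda^3_8\op*\sigma\Lambda^3_{27},\qquad
B_X=\omega_X\hook F\quad(F\in\F,\ X\in V).
\]

\begin{lem}\label{perp}
The tensor $B\in V\ox\Lambda^2$ is orthogonal to $\Lambda^3$ and to
$V\ox\psu(3)$.
\end{lem}
\begin{proof}
By Schur's lemma $\sigma\Lambda^7=0$. Hence
$\sigma T\wedge\sigma T'=\sigma(T\wedge\sigma T')=0$ for all $3$-forms $T,T'$,
that is, $\F\perp\sigma\Lambda^3$. Now
$\sum_i\ip{B_{e_i},e_i\hook T}=\ip{F,\sigma T}$ and
$\ip{B_X,\omega_Y}=\ip{F,\sigma(X\wedge\omega_Y)}$.
\end{proof}

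We use three orthogonal splittings,
\[
V=\tor\op P_1\op P_2\op P_3=H\op E\op\R e_8=\kk\op\pp .
\]
Here $\tor$ is spanned by $e_7,e_8$, the plane $P_j$ by $e_{2j-1},e_{2j}$, the
space $H$ by $e_1,\ldots,e_4$, and $E$ by $e_5,e_6,e_7$. The space $\kk$ consists
of the real skew matrices, and $\pp$ of the matrices $iS$ with $S$ real,
symmetric and traceless. Set
\[
\tor^2=\ad\tor,\quad\su(2)=\ad E,\quad\uu(2)=\su(2)\op\R\omega_8,\quad
\so(3)=\ad\kk .
\]
The middle two are called $\su_c(2)$ and $\R\op\su_c(2)$ in \cite{Puh}.

Up to conjugation, these four are all the proper subalgebras of $\psu(3)$ of
dimension at least two. Indeed, an abelian one is a Cartan subalgebra. Any other
contains a simple $3$-dimensional algebra, which is $\su(2)$ or $\so(3)$
according to whether it is reducible on $\C^3$. Finally, $\pp$ is
$\so(3)$-irreducible, while $H$ is $\su(2)$-irreducible and generates $V$.

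By averaging, the elements of $\F$ invariant under one of these algebras are the
forms $*\sigma T$ with $T$ invariant. Let $J$ be the complex structure with
$Je_{2j-1}=e_{2j}$ for $j=1,\ldots,4$.

\begin{lem}\label{invt}
The $\tor^2$-invariant $3$-forms are $T=\re(a\psi)+\sum_j\tau_j\wedge\eta_j$ with
$a\in\C$, $\tau_j\in\tor$. A $\tor^2$-invariant $F\in\F$ has the form
$F=\Sigma\wedge\zeta+\sum_jc_j\eta_j\wedge e_{78}$ with $\zeta\in\tor$,
$c_j\in\R$. With
\begin{equation}\label{mu}
\gamma_j=c_jJ\alpha_j,\qquad\mu_j=2\zeta+\gamma_j,\qquad
\nu=\gamma_1+\gamma_2+\gamma_3,
\end{equation}
we have, for $\xi\in\tor$ and $X\in P_j$,
\[
B_\xi=\xi\wedge\nu,\qquad B_X=X\wedge\mu_j+\ip{\alpha_j,\zeta}\,JX\hook\Sigma .
\]
\end{lem}
\begin{proof}
The roots are $\pm\alpha_j$, and $\alpha_1+\alpha_2+\alpha_3=0$. This gives the
first claim. The $4$-form $\sigma\psi$ is basic for $\tor$, hence a combination
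of the $\eta_i\wedge\eta_j$. Also $\sigma\eta_j=\im\psi$, so
$\sigma(\eta_j\wedge\xi)=\im\psi\wedge\xi+\eta_j\wedge\omega_\xi$, where
$\omega_\xi=\sum_k\ip{\alpha_k,\xi}\eta_k$. Applying $*$ gives the form of $F$.
To obtain $B$, contract $F$ with $\omega_\xi$ and with
$\omega_X=X\hook\Sigma+JX\wedge\alpha_j$, using $(X\hook\Sigma)\hook\Sigma=2X$.
\end{proof}

\begin{lem}\label{uniq}
If $T\perp\rho$, $F\in\F$ and $\frac12X\hook T+B_X\in\psu(3)$ for all $X$, then
$T=0$ and $F=0$.
\end{lem}
\begin{proof}
Such pairs form a $\PSU(3)$-module, and every non-zero module of an adjoint group
has a zero weight. So we may take $(T,F)$ as in lemma \ref{invt}. Lemma
\ref{perp} gives $B=0$. Then $\nu=\mu_j=0$, so $6\zeta=\sum\mu_j-\nu=0$ and
$F=0$. Next, $e_1\hook T=\re(a\,e_1\hook\psi)+e_2\wedge\tau_1$ can equal
$\omega_Y$ only if $Y\in\R e_1$. Thus $a$ is real and $\tau_1=a\alpha_1$. The
same holds for $\tau_2,\tau_3$, so $T=a\rho=0$.
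\end{proof}

Put $\varphi_1=\Sigma+(\eta_1+\eta_2)\wedge e_7$ and $\varphi_2=e_{567}$, so that
$\rho=\varphi_1-2\varphi_2+\omega_8\wedge e_8$. For $u\in E$ let
$s_u=u\hook\varphi_1$. These are the self-dual $2$-forms on $H$, and $s_u$ is the
action of $\omega_u$ on $H$. They commute with the anti-self-dual forms
$\Lambda^2_-H$, among which is $\omega_8=\sqrt3(e_{12}-e_{34})$.

\begin{lem}\label{invsu}
The $\su(2)$-invariant elements of $\Lambda^3$ and $\F$ are
\[
T=a\varphi_1+b\varphi_2+\beta\wedge e_8,\qquad
F=(x\varphi_1+y\varphi_2)\wedge e_8,
\]
with $a,b,x,y\in\R$ and $\beta\in\Lambda^2_-H$. For $u\in E$ and $X\in H$,
\[
B_{e_8}=0,\qquad B_u=2(x-y)\,u\wedge e_8,\qquad
B_X=3x\,X\wedge e_8+x\,(\omega_8X)\hook\varphi_1 .
\]
\end{lem}
\begin{proof}
Invariant forms have even degree in $H$, and $\Lambda^2H\cong E\op\Lambda^2_-H$
with trivial action on $\Lambda^2_-H$. This gives $T$. The $3$-form $\sigma\beta$
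is basic for $E$, hence divisible by $e_8$. So the forms
$\sigma(\beta\wedge e_8)=\beta\wedge\omega_8$ span the line through
$e_{1234}=*(\varphi_2\wedge e_8)$. Moreover,
$\sigma\varphi_2=\sum_{i=5}^7s_{e_i}\wedge(e_i\hook\varphi_2)
=\pm*(\varphi_1\wedge e_8)$. Together with $\sigma\rho=0$ this gives $F$. For
$B$, use
\[
\omega_u=s_u-2u\hook\varphi_2,\quad
\omega_X=X\hook\varphi_1+(\omega_8X)\wedge e_8,\quad
s_u\hook\varphi_1=2u,\quad(X\hook\varphi_1)\hook\varphi_1=3X.\qedhere
\]
\end{proof}

Identify $\kk$ with $(\R^3,\times)$, so that symmetric matrices act on it. The
restriction $\rho_\kk$ of $\rho$ to $\kk$ has norm $1$, while $|\rho|^2=16$.

\begin{lem}\label{invso}
The $\so(3)$-invariant pairs $T\perp\rho$, $F\in\F$ are parametrized by
$(a,b)\in\R^2$, with
\[
T=a(16\rho_\kk-\rho),\qquad B_v(iS,u)=-B_v(u,iS)=b\ip{Su,v}\quad(u,v\in\kk)
\]
and all other components of $B$ zero. Here $T\in\Lambda^3_{27}$ and
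$F\in*\sigma\Lambda^3_{27}$.
\end{lem}
\begin{proof}
We have $\Lambda^2\kk\cong\kk$ and
$\Lambda^2\pp\cong\Lambda^3\pp\cong\kk\op\R^7$ with $\R^7$ irreducible. So $\rho$
and $\rho_\kk$ span the invariant $3$-forms. There is no invariant $2$-form,
hence no invariant $6$-form, and $T\wedge\rho=0$. The form $F$ is a multiple of
$*\sigma(16\rho_\kk-\rho)=16*\sigma\rho_\kk$. Since
$0\neq\sigma\rho_\kk\in\Lambda^2\kk\ox\Lambda^2\pp$, it lies in
$\kk\ox\Lambda^3\pp$. As $\rho$ has even degree in $\pp$, the tensor $B$ has odd
degree in $\pp$. The only such invariants in $V\ox\Lambda^2$ are those displayed.
Finally, $F\mapsto B$ is injective by lemma \ref{uniq}.
\end{proof}

\section{The characteristic connection and its Lie algebra}\label{conn}\noindent
The definition of type $\W_1\op\ldots\op\W_5$ in \cite{Puh} says that there are
forms $T\perp\rho$ and $F\in\F$ on $M$ for which the metric connection
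\[
\nabla^c_X=\nabla^g_X+\tfrac12X\hook T+B_X
\]
preserves $\rho$. They are unique by lemma \ref{uniq}. The classes
$\W_1,\W_2,\W_3$ correspond to the components of $T$ in
$\Lambda^3_8,\Lambda^3_{20},\Lambda^3_{27}$, and $\W_4,\W_5$ to those of $F$ in
$*\sigma\Lambda^3_8,*\sigma\Lambda^3_{27}$. By lemma \ref{perp} the cyclic sum of
$B$ vanishes, so the torsion is
\[
\ip{\T(X,Y),Z}=T(X,Y,Z)-B_Z(X,Y).
\]

From now on we assume the hypotheses of theorem \ref{main}. The equivariant map
$(T,F)\mapsto\T$ is injective, so $T$ and $F$ are parallel. The
$\psu(3)$-invariant $3$-forms are the multiples of $\rho$, so $\h=\psu(3)$ would
force $T=0$ and $F=0$. In a suitable adapted frame, $\h$ is therefore $\uu(2)$,
$\su(2)$, $\tor^2$ or $\so(3)$. The curvature $R$ of $\nabla^c$ takes values in
$\h$ and satisfies the Bianchi identity
\begin{equation}\label{bianchi}
\mathfrak S_{X,Y,Z}\,R(X,Y)Z=\mathfrak S_{X,Y,Z}\,\T(\T(X,Y),Z).
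\end{equation}

\begin{prop}\label{rigid}
We have $\nabla^cR=0$. Suppose that two such structures have, in adapted frames
at one point each, the same torsion and holonomy algebras that are both in
$\uu(2)$ or both equal to $\so(3)$. Then they are locally isomorphic, and
isomorphic if both are complete and simply connected.
\end{prop}
\begin{proof}
Let $K$ be a $2$-form with values in $\so(3)$ or $\uu(2)$ and
$\mathfrak S\,K(X,Y)Z=0$. Let $V=V_1\op V_2$ be an invariant orthogonal
splitting. Pair symmetry gives $K(V_1,V_2)=0$, and the cyclic identity then gives
$K(V_1,V_1)V_2=0=K(V_2,V_2)V_1$. As $\so(3)$ is faithful on $\kk$ and on $\pp$,
we get $K=0$ in that case. For $\uu(2)$ take $V_1=H$. Then $K$ has values in
$\R\omega_8$, so $K=c\,\omega_8\ox\omega_8$, and $\omega_8\wedge\omega_8\neq0$
forces $c=0$.

By \eqref{bianchi} this applies to $K=\nabla^c_XR$ and to the difference of the
two curvatures. For connections with parallel torsion and curvature, a linear
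isomorphism matching these tensors extends to a local affine isomorphism, and to
a global one in the complete, simply connected case \cite[Ch.~VI, \S7]{KN}. The
extension matches the parallel tensors $g$ and $\rho$.
\end{proof}

We recall some standard facts, see \cite{Nom} and \cite[Ch.~X]{KN}. Since $\T$
and $R$ are parallel, $\g=\h\op V$ is a Lie algebra. Its bracket $\{\,,\}$
extends the bracket of $\h$ and the action of $\h$ on $V$ by
$\{X,Y\}=-R(X,Y)-\T(X,Y)$. Thus
\begin{equation}\label{br}
\ip{\{X,Y\}_V,Z}=B_Z(X,Y)-T(X,Y,Z),
\end{equation}
and the Ambrose--Singer holonomy theorem says that
\begin{equation}\label{span}
\h\text{ is spanned by the $\h$-components of the brackets }\{X,Y\},\quad
X,Y\in V.
\end{equation}
Conversely, on a homogeneous space with reductive complement $V$, the canonical
connection makes all invariant tensors parallel. Its torsion, curvature and
holonomy are given by the same formulas. If the group is unimodular with Killing
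form $\kappa$, then by \cite[7.39]{Bes}
\begin{equation}\label{scal}
\Scal^g=-\tfrac14\textstyle\sum_{i,j}|\{e_i,e_j\}_V|^2
-\tfrac12\sum_i\kappa(e_i,e_i).
\end{equation}

In the next three examples the isotropy group acts on $V$ as $\SU(2)$ or
$\SO(3)\subset\PSU(3)$, so the metric and $\rho$ extend invariantly. We check
\eqref{br} for a pair $(T,F)$. A metric connection is determined by its torsion,
so the canonical connection is then $\nabla^c$.

\begin{exa}\label{exM0}
View $H$ as $\C^2$ with complex structure $\omega_8/\sqrt3$. The $s_u$ are the
traceless skew-Hermitian matrices, so the $\omega_8s_u$ are the traceless
Hermitian ones. The Lie algebra of $(\R_{>0}\times\SL(2,\C))\ltimes\C^2$ is
$\su(2)\op\mathrm{Herm}(2)\op H$. Identify $V$ equivariantly with
$\mathrm{Herm}(2)\op H$ by
\[
e_8\mapsto-3\,\mathrm{Id},\qquad u\mapsto-\omega_8s_u,\qquad X\mapsto X .
\]
Brackets of Hermitian matrices span $\su(2)$, the space $H$ is abelian, and
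\[
\{X,e_8\}=3X,\qquad\{X,u\}=\omega_8s_uX .
\]
By lemma \ref{invsu} this is \eqref{br} with $T=0$ and
$F=(\varphi_1+\varphi_2)\wedge e_8$. So $M_0$ has parallel characteristic torsion
and $\h=\su(2)$, but it is not of type $\W_1\op\W_2\op\W_3$.
\end{exa}

\begin{exa}\label{exMp}
Embed $\kk$ diagonally in $\su(3)\op\kk$. For $\lambda\neq0$, embed $V$ as a
complement by
\[
X\mapsto(\lambda X,0)\quad(X\perp\kk),\qquad
u\mapsto(u,(1-\lambda^2)u)\quad(u\in\kk).
\]
This is the familiar naturally reductive deformation of the bi-invariant metric
of $\SU(3)$ along a subgroup. For $X,Y\perp\kk$ and $u,v\in\kk$,
\[
\{X,Y\}_V=[X,Y]_\kk+\lambda[X,Y]_{\kk^\perp},\quad\{u,X\}=[u,X],\quad
\{u,v\}_V=(2-\lambda^2)[u,v],
\]
and the isotropy component of $\{X,Y\}$ is $(\lambda^2-1)[X,Y]_\kk$. Take
$\lambda^2=17$. As $[\pp,\pp]=\kk$, we obtain $\h=\so(3)$ and $(a,b)=(1,0)$ in
lemma \ref{invso}. This is $M_+$. The Killing forms of $\su(3)$ and $\kk$ are
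$-12\ip{\,,}$ and $-2\ip{\,,}$. The two sums in \eqref{scal} are therefore
$6|T|^2=1440$ and $-12(5\cdot17+3)-2\cdot3\cdot16^2=-2592$, and $\Scal^g=936$.
\end{exa}

\begin{exa}\label{exMm}
Embed $V$ in $\mathfrak{sl}(3,\R)\ltimes\R^3$ by $iS\mapsto S$ and $\kk=\R^3$.
Then $\{iS,u\}=Su$, $\{\kk,\kk\}=0$ and $\{\pp,\pp\}=\so(3)$. We obtain
$\h=\so(3)$ and $(a,b)=(0,1)$. This is $M_-$. Here $\kappa(S,S)=7\tr S^2$ and
$\kappa(u,u)=0$. The two sums in \eqref{scal} are $20$ and $70$, and
$\Scal^g=-40$.
\end{exa}

\section{Prescribing the characteristic holonomy}\label{hol}\noindent
A derivation $D$ splits $\g$ according to the real parts of its generalized
eigenvalues, which we call \emph{weights}. The bracket of elements of weights $p$
and $q$ has weight $p+q$.

\subsection{The cases $\h=\uu(2)$, $\su(2)$}

\begin{thm}\label{su}
If $\h$ is $\uu(2)$ or $\su(2)$, then either $F=0$ or case iii) of theorem
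\ref{main} holds.
\end{thm}
\begin{proof}
Take $T,F$ as in lemma \ref{invsu} and put $p=2(x-y)$. The element $-1\in\SU(2)$
is an automorphism of $\g$ with eigenspaces $\g_+=\h\op E\op\R e_8$ and $H$. For
$X,Y\in H$ and $u\in E$, formula \eqref{br} gives
\begin{gather*}
\{X,e_8\}=3xX+\beta X,\qquad\{u,e_8\}\in pu+\h,\qquad
\{X,u\}=x\,\omega_8s_uX+a\,s_uX,\\
\ip{\{X,Y\}_V,u}=-a\,s_u(X,Y),\qquad\ip{\{X,Y\}_V,e_8}=-\beta(X,Y).
\end{gather*}
The derivation $D=\{\cdot,e_8\}$ kills $\h\op\R e_8$ and has weight $3x$ on $H$.

Suppose $p\neq0$. The $p$-eigenspace of $D$ in $\g_+$ is a graph
$E'=\{u+A_u: u\in E\}$ with $A_u\in\h$. The space $\{H,E'\}\subset H$ has weight
$3x+p$, so it vanishes. Thus $A_u=x\,\omega_8s_u+a\,s_u$ on $H$. Since
$\omega_8s_u$ is symmetric and the other terms are skew, $x=0$. Now $\{H,H\}$ has
weight $0$ and lies in $\h\op\R e_8$. Hence $a=0$, so $A_u=0$ and $E'=E$.

We have shown that $\{H,E\}=0$ and $\{E,e_8\}\subset E$. Also $\{E,E\}=0$, as it
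has weight $2p$. So only $\{H,H\}$ contributes to \eqref{span}. By the Jacobi
identity, an element $A+ce_8$ of $\{H,H\}$ commutes with $E$. It acts there as
$A-cp$ with $A$ skew, so $A|_E=0$. Thus $\h$ acts trivially on $E$, a
contradiction.

Therefore $x=y$, and all of $\g_+$ has weight $0$. If $F\neq0$, then $\{H,H\}$
has weight $6x\neq0$ and vanishes. So $a=0$ and $\beta=0$, and $T\perp\rho$ gives
$b=0$. Rescaling by $t$ divides the components of $\T$ by $t$, so we can make
$x=1$. Proposition \ref{rigid} and example \ref{exM0} finish the proof.
\end{proof}

\subsection{The case $\h=\tor^2$}

\begin{thm}\label{torus}
If $\h=\tor^2$, then $F=0$. Moreover, $a=0$ or $\tau_1+\tau_2+\tau_3=0$ in the
notation of lemma \ref{invt}.
\end{thm}
\begin{proof}
The centralizer of $\h$ in $\g$ is $\g_0=\h\op\tor$. By $\h$-equivariance it
preserves each $P_j$ and contains
\[
n=\{e_7,e_8\},\qquad w_j=\{e_{2j-1},e_{2j}\}\quad(j=1,2,3),
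\]
and $\{P_i,P_j\}\subset P_k$ for distinct $i,j,k$. By \eqref{span}, the
$\h$-components of $n,w_1,w_2,w_3$ span $\h$. By \eqref{br}, the
$\tor$-components of $n$ and $w_j$ are $-J\nu$ and $-\tau_j$. For $X\in P_j$ and
$\xi\in\tor$ we get
\begin{equation}\label{act}
\{X,\xi\}=\ip{\mu_j,\xi}X+\ip{\tau_j,\xi}JX,\qquad\{n,\xi\}=\ip{\nu,\xi}\,n,
\end{equation}
and the Jacobi identity gives
\begin{equation}\label{wj}
2\ip{\mu_j,\xi}\,w_j=\{w_j,\xi\}=-\ip{J\tau_j,\xi}\,n .
\end{equation}
So $w_j\in\R n$ whenever $\mu_j\neq0$. As $\dim\h=2$, at least one $\mu_j$
vanishes. Moreover, $\g_0$ acts on each $P_j$ by complex scalars, so the
commutator $n$ acts trivially on each $P_j$.

Suppose $\nu\neq0$. The real part of the action of $n$ gives
$\ip{\mu_j,J\nu}=0$, that is, $\mu_j\in\R\nu$. By \eqref{mu}, the vector
$6\zeta=\sum\mu_j-\nu$ and all the $\gamma_j$ then lie in $\R\nu$. The $\alpha_j$
are pairwise independent, so only one $\gamma_j$ is non-zero, say
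$\gamma_3=\nu$. Since some $\mu_j$ vanishes,
\[
(\mu_1,\mu_2,\mu_3)=(0,0,\nu)\quad\text{or}\quad(-\nu,-\nu,0).
\]
In particular $2\mu_j\neq\nu$ for all $j$. If $\mu_j\neq0$, comparing \eqref{act}
with \eqref{wj} gives $w_j=0$, and so $\tau_j=0$. If $\mu_j=0$, then $\tau_j=0$
by \eqref{wj}. Hence $\tor$ acts on the $P_j$ by real scalars. As $\h$ acts
faithfully on their sum by imaginary scalars, $n$ has no $\h$-component.

So $\h$ is spanned by those $w_j$ with $\mu_j=0$. This leaves $(0,0,\nu)$, with
$0\neq w_1\in\h$. But the weights of $\{\cdot,\nu\}$ now show that $P_1$ commutes
with $P_2$ and $P_3$. Then so does $w_1$, which forces $w_1=0$, a contradiction.

Therefore $\nu=0$. Then $n$ lies in $\h$ and acts trivially, so $n=0$. At least
two $w_j$ are non-zero, so by \eqref{wj} two $\mu_j$ vanish, say $\mu_1$ and
$\mu_2$. The vector $\gamma_1=\gamma_2=-2\zeta$ lies on two distinct lines, so it
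is zero. Then $\gamma_3=\nu=0$, and $F=0$.

Finally, for $\xi\in\tor$ the derivation $\{\cdot,\xi\}$ kills $\g_0$ and
preserves $V$, so it annihilates $T$. It kills the $\eta_j$ and multiplies $\psi$
by $-i\ip{\tau_1+\tau_2+\tau_3,\xi}$. This is the last claim.
\end{proof}

\subsection{The circle fibration}
Let $F=0$ and $\h\subset\uu(2)$. We choose a parallel unit vector field $\xi$ and
a parallel $\G_2$-form $\varphi$ on $\xi^\perp$.

If $\h\supset\su(2)$, the holonomy group normalizes $\su(2)$ and so preserves
$\R e_8$. As $e_8$ is not conjugate to $-e_8$, the group lies in the stabilizer
of $e_8$, which is connected with Lie algebra $\uu(2)$. We take
\[
\xi=e_8,\qquad
\varphi=\varphi_1+\varphi_2=\re\psi+(\eta_1+\eta_2+\eta_3)\wedge e_7 .
\]

If $\h=\tor^2$, the holonomy group lies in the normalizer of the maximal torus
and has at most six components. We pass to the covering on which it is connected.
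Put $\tau=\tau_1+\tau_2+\tau_3$. Let $\xi\in\tor$ be any unit vector orthogonal
to $\tau$, which means that $\xi\hook T=\sum_j\ip{\tau_j,\xi}\eta_j$ lies in
$\tor^2$. Write $a=|a|e^{i\theta}$ and take
\[
\xi'=-J\xi,\qquad\psi'=e^{i\theta}\psi,\qquad
\varphi=\re\psi'+(\eta_1+\eta_2+\eta_3)\wedge\xi' .
\]

The field called $e_8$ in the normal forms of \cite[Section 6.1]{Puh} is such a
$\xi$. As there, $M$ is \emph{regular} if $\xi$ generates a free circle action.
Let $\star$ be the Hodge operator of $\varphi$ on $\xi^\perp$, and write
\[
\beta=\xi\hook T,\qquad\bar T=T-\beta\wedge\xi .
\]

\begin{thm}\label{fib}
The form $\varphi\wedge\xi+\star\varphi$ is a $\nabla^c$-parallel
$\Spin(7)$-structure. If $M$ is regular, then $M\to N=M/\mathrm S^1$ is a
principal bundle and a Riemannian submersion, and its real Chern class is
represented by a multiple of $\beta$. The form $\varphi$ descends to a
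cocalibrated $\G_2$-structure, preserved by the connection $\bar\nabla$ with skew
torsion $\bar T$, and $\bar\nabla\bar T=0$. Let $\bar\h\subset\g_2$ be the
holonomy algebra of $\bar\nabla$.
\begin{itemize}
\item[a)] If $\h=\uu(2)$, then $\beta\in\R\omega_8$ and $\bar\h$ is $\uu(2)$ or
$\su(2)$.
\item[b)] If $\h=\su(2)$, then in a suitable $\G_2$-frame
$0\neq\beta\in\R\omega_8$ and $\bar\h=\uu(2)$.
\item[c)] If $\h=\tor^2$, then $\beta\in\R\omega_7\op\R\omega_8$ and
$\bar\h\subset\tor^2$. There are parallel spinors $\Psi_\pm$ on $N$ with
$\re\psi'\cdot\Psi_\pm=\pm4\Psi_\pm$. For some $\lambda\in\R$, either $\tau=0$
and $\bar T\cdot\Psi_\pm=\pm\lambda\Psi_\pm$ (type I in \cite{Puh}), or $a=0$ and
$\bar T\cdot\Psi_\pm=\lambda\Psi_\pm$ (type II).
\end{itemize}
\end{thm}
\begin{proof}
The first claim holds because $\xi$ and $\varphi$ are parallel. From
$\nabla^c\xi=0$ we get $d\xi=\beta$ and $\mathcal L_\xi=\nabla^c_\xi-\beta$,
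where $\beta$ acts on tensors as an element of $\so(V)$. Since $\beta$ lies in
$\Lambda^2_-H$ or in $\tor^2$, it annihilates $g$, $\varphi$, $\bar T$ and
$\beta$. So these tensors descend to $N$, and $\xi$ is a connection form with
curvature $\beta$, up to a constant factor.

On horizontal lifts, the horizontal part of $\nabla^g$ is the Levi-Civita
connection of $N$. Hence $\nabla^c$ agrees there with $\bar\nabla$, and parallel
tensors that descend stay parallel. For such lifts, the vertical part of $[X,Y]$
is $-\beta(X,Y)\xi$, and $\nabla^c_\xi Z=\beta Z$. So the curvature of
$\bar\nabla$ is
\begin{equation}\label{Rbar}
\bar R=R-\beta\ox\beta .
\end{equation}
It is parallel, and $\bar\h$ is its image.

Since $\bar\nabla\varphi=0$, we have
$d{\star\varphi}=\sum_i(e_i\hook\bar T)\wedge(e_i\hook\star\varphi)$. This is
linear and $\G_2$-equivariant in $\bar T$. The irreducible summands of
$\Lambda^3\R^7$ have dimensions $1,7,27$, and those of $\Lambda^5\R^7$ have
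dimensions $7,14$. So only the $7$-dimensional component $Y\hook\star\varphi$ of
$\bar T$ contributes. The vector $Y\perp\xi$ is $\h$-invariant. Thus $Y=0$ if
$\h\supset\su(2)$. If $\h=\tor^2$, then $Y\in\R\xi'$, and
$\xi'\hook\star\varphi=\pm\im\psi'$ is orthogonal to $\bar T$, so again $Y=0$.
Hence $d{\star\varphi}=0$.

a) The right-hand side of \eqref{bianchi} is now the $4$-form
$\frac12\sum_i(e_i\hook T)\wedge(e_i\hook T)$, so $R$ has pair symmetry. Being
invariant with image $\h\supset\su(2)$, it has the form
\[
R=r\textstyle\sum_{i=5}^7\omega_i\ox\omega_i+r'\,\omega_8\ox\omega_8,\qquad
r\neq0 .
\]
If $\h=\uu(2)$, invariance gives $\beta\in\R\omega_8$, and \eqref{Rbar} proves
the claim.

b) Here $r'=0$, so $\bar\h=\su(2)\op\R\beta$. The group
$\exp\Lambda^2_-H\subset\G_2$ commutes with $\su(2)$ and rotates $\beta$ into
$\R\omega_8$. Suppose $\beta=0$. Then $T\perp\rho$ gives
$T=a(\varphi_1+3\varphi_2)$, and \eqref{bianchi} reads
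$r\sum_{i=5}^7\omega_i\wedge\omega_i=\sum_i(e_i\hook T)\wedge(e_i\hook T)$. The
coefficients of $e_{1234}$ and $e_{3456}$ give $6r=6a^2$ and $-4r=10a^2$. So
$r=0$, a contradiction.

c) Since $\beta\in\tor^2$, formula \eqref{Rbar} gives $\bar\h\subset\tor^2$, and
$\xi'$, $\eta_j$, $\psi'$ descend. They define a parallel $\SU(3)$-structure on
$N$. The real spinors fixed by $\SU(3)$ form a plane, on which $\re\psi'$ has the
eigenvalues $\pm4$. On this plane $\eta_i-\eta_j\in\su(3)$ acts as zero, and
$\eta_j\cdot\eta_j=-1$. So each $\eta_j\wedge\xi'$ acts as minus the volume
element, which is a scalar $\varepsilon=\pm1$. Therefore
\[
\bar T\cdot\Psi_\pm=\big(\pm4|a|+\varepsilon\ip{\tau,\xi'}\big)\Psi_\pm ,
\]
and theorem \ref{torus} says that one of the two terms vanishes.
\end{proof}

\begin{exa}\label{excover}
The covering cannot be omitted. Repeat example \ref{exMp} with $\tor$ in place of
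$\kk$ and $\lambda=-3$. This gives a structure on $\SU(3)$ with
$T=4\Sigma-\rho\perp\rho$, $F=0$ and $\h=\tor^2$. It is invariant under right
translation by the cyclic permutation matrices. The quotient by these has
holonomy group $\mathrm T^2\rtimes\mathbb Z_3$, which preserves no line in $V$.
Both half-spin representations restrict to $V$ on $\PSU(3)$
\cite[Proposition 1.10]{Wit}, and a parallel $\Spin(7)$-structure would give an
invariant line in one of them. So the quotient has none.
\end{exa}

\subsection{The case $\h=\so(3)$}

\begin{thm}\label{so}
If $\h=\so(3)$, then case ii) of theorem \ref{main} holds.
\end{thm}
\begin{proof}
Take $(a,b)$ as in lemma \ref{invso}. For $X=iS$ and $Y$ in $\pp$ and $u\in\kk$,
formula \eqref{br} gives $\{X,Y\}_V=a[X,Y]$ and $\{X,u\}_\kk=b\,Su$. Since $\h$
preserves $\pp$, the $\kk$-component of the Jacobi identity for $X_j=iS_j$ is
\[
ab\;\mathfrak S_{1,2,3}\,S_1[X_2,X_3]=0,
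\]
where $[X_2,X_3]$ is read as a vector in $\R^3$. Take
$S_1=\mathrm{diag}(1,1,-2)$ and $S_2=\mathrm{diag}(1,-1,0)$, and let $S_3$ have
the entry $1$ in positions $(1,2)$ and $(2,1)$ and zeros elsewhere. Then $X_1$
commutes with $X_2$ and $X_3$. The vector $[X_2,X_3]$ is non-zero and lies on the
third axis, where $S_1$ acts as $-2$. Hence $ab=0$. After rescaling, $(a,b)$ is
$(1,0)$ or $(0,1)$. Now apply proposition \ref{rigid} and examples \ref{exMp} and
\ref{exMm}. The types are given by lemma \ref{invso}.
\end{proof}

Theorems \ref{su}--\ref{so} cover all four holonomy algebras, and together with
examples \ref{exM0}--\ref{exMm} they prove theorem \ref{main}.

\end{document}
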